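# A Hamiltonian diffeomorphism with roots of all orders that is not a limit of autonomous ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunder and Serraille constructed non-autonomous Hamiltonian diffeomorphisms with roots of all orders. Their examples are $C^\infty$-limits of autonomous diffeomorphisms, and they asked whether this can be avoided. We show that it can, on every symplectic manifold of dimension at least four. We embed $\mathbb Q$, and even the abstract group $\mathbb R$, in $\mathrm{Ham}(M,\omega)$ so that no symplectomorphism sufficiently $C^1$-close to a non-trivial element of the image is the time-one map of a flow.

## 1. Introduction

Let $\mathrm{Ham}(M)$ be the group generated by compactly supported Hamiltonians on a symplectic manifold $(M,\omega)$. Let $\mathrm{Auto}(M)$ be the set of time-one maps of time-independent ones. We use the convention $\iota_{X_H}\omega=-dH$ and write $\varphi_H^t$ for the flow of $H$.

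**Previous results.** Following Palis [Pa], one expects few diffeomorphisms to come from flows. An autonomous map has roots of all orders, so the absence of a root is an obstruction. Albers and Frauenfelder [AF] found $C^\infty$-small Hamiltonian diffeomorphisms without square roots. Polterovich and Shelukhin [PS] found, on certain manifolds, elements arbitrarily Hofer-far from all $k$-th powers. On surfaces, there are zero-entropy maps outside the $C^0$-closure of $\mathrm{Auto}$ [BK] and integrable maps outside its Hofer closure [Kh].

For maps that do have roots of all orders, the best result I know is the theorem of Grunder and Serraille [GS, Theorem 1], which answers a question of Mann and Shelukhin. On every symplectic manifold there is an injective homomorphism $\Phi:\mathbb Q\to\mathrm{Ham}(M)$ with $\Phi(\mathbb Q)\cap\mathrm{Auto}(M)=\{\mathrm{id}\}$. Its image lies in the $C^\infty$-closure of $\mathrm{Auto}(M)$, and they ask:

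> **[GS, Question 1].** Does there exist a Hamiltonian diffeomorphism that has roots of all orders but does not lie in the $C^\infty$-closure of the set of autonomous diffeomorphisms?

**New results.** By a *flow* we mean a continuous $\mathbb R$-action by $C^1$ diffeomorphisms, not necessarily symplectic. Give $\mathrm{Symp}(M)$ the topology of $C^1$ convergence on compact sets. Call a symplectomorphism *robustly non-embeddable* if it has a neighbourhood in $\mathrm{Symp}(M)$ that contains no time-one map of a flow.

**Theorem 1.** *Let $(M,\omega)$ be a symplectic manifold of dimension $2n\ge4$, and let $U\subset M$ be open and non-empty. There is an injective homomorphism $\Phi:\mathbb Q\to\mathrm{Ham}(U)\subset\mathrm{Ham}(M)$ such that $\Phi(t)$ is robustly non-embeddable for every $t\neq0$.*

*One can take $\Phi(1)$ arbitrarily $C^\infty$-close to the identity. Moreover, $\Phi$ extends to a homomorphism of abstract groups $\mathbb R\to\mathrm{Ham}(U)$ with $\Phi(t)$ robustly non-embeddable for every real $t\ne0$.*

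**Corollary 2.** *Every symplectic manifold of dimension at least four has a Hamiltonian diffeomorphism with Hamiltonian roots of all orders that lies outside the $C^1$-closure of $\mathrm{Auto}(M)$, and hence outside its $C^\infty$-closure.*

This answers the question affirmatively. We make no claim about surfaces, or about the $C^0$ and Hofer closures.

**Idea of the proof.** Suppose $\psi$ is the time-one map of a flow and $\psi^q(p)=p$. Then the flow line from $p$ to $\psi(p)$ consists of fixed points of $\psi^q$, all with the same eigenvalues. We build a map $\phi$ with a continuum $B$ of periodic points that no small symplectic perturbation can destroy completely. The eigenvalues vary along $B$, and no subcontinuum on which they are constant joins a point to its image. This is the obstruction (§8).

The roots of $\phi$ must preserve these eigenvalues. That is possible because $B$ is an infinitely zigzagged circle (§4). The main work is to turn symmetries of the germ along $B$ into global symmetries. We first do this for a singular Hamiltonian (§5). We then conjugate that Hamiltonian to a smooth one, placing the correction in a region where the dynamics is infinitely slow (§6).

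Section 4 uses the Anosov–Katok conjugation method [AK], which we localise in a ball as in [GS]. Undoing the effect of one part of a trajectory in another part is in the spirit of Wilson's plugs [Wi]. Section 8 uses Poincaré's generating one-form.

**Conventions.** Put $\mathbb T=\mathbb R/\mathbb Z$. Fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. We use the following standard fact, called *flat extension*. Suppose a function is smooth off a closed set, and it and all its derivatives tend to zero at that set. Then its extension by zero is smooth.

## 2. Reduction to one ball

**Proposition 3.** *Let $\mathbb D\subset M$ be an open Darboux ball, with $\dim M\ge4$. There is $G\in C_c^\infty(\mathbb D)$ with the following property. For every integer $q\ge2$ there are $K\in C^\infty_c(\mathbb D)$ and a homomorphism $\sigma:\mathbb Q\to\mathrm{Ham}(\mathbb D)$ such that:*

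*(a) $K\circ\sigma(t)=K$ for all $t$;*

*(b) $\sigma(1/q)=\varphi_G^{1/q}$;*

*(c) if $j\in\mathbb Z\setminus q\mathbb Z$ and $\tau\in\mathbb Q\setminus\{0\}$, then every symplectomorphism of $M$ that equals $\sigma(j/q)\varphi_K^\tau$ on $\mathbb D$ is robustly non-embeddable.*

*Proof of Theorem 1 from Proposition 3.* Choose disjoint balls $\mathbb D_1,\mathbb D_2,\dots$ in a compact subset of a Darboux chart in $U$, with corresponding functions $G_k$. Choose integers $d_k>k$ with $\|G_k\|_{C^k}/d_k\le2^{-k}$. Apply the proposition in $\mathbb D_k$ with $q=k!\,d_k$ to obtain $K_k$ and $\sigma_k$. Then choose rationals $\tau_k>0$ with $\tau_k\|K_k\|_{C^k}\le2^{-k}$.

Let $\mathcal V$ be the $\mathbb Q$-vector space of rational sequences $\mathbf t=(t_k)$ that take finitely many values. Define
$$\Psi(\mathbf t)=\sigma_k(t_k/d_k)\,\varphi_{K_k}^{\tau_kt_k}\quad\text{on }\mathbb D_k,$$
and $\Psi(\mathbf t)=\mathrm{id}$ elsewhere. By (a), $\Psi$ is a homomorphism.

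For all large $k$ we have $k!\,t_k\in\mathbb Z$. By (b), the product of the factors with these $k$ is the composition of the time-one maps of the smooth functions $\sum t_kG_k/d_k$ and $\sum t_k\tau_kK_k$. Only finitely many factors remain, so $\Psi(\mathbf t)\in\mathrm{Ham}(U)$.

If infinitely many $t_k$ are non-zero, choose such a $k$ with $k!\,t_k\in\mathbb Z$ and $|t_k|<d_k$. By (c), $\Psi(\mathbf t)$ is robustly non-embeddable. In particular it is not the identity. Restricting $\Psi$ to constant sequences gives $\Phi$ on $\mathbb Q$. Taking the $d_k$ larger and then the $\tau_k$ smaller makes $\Phi(1)$ as $C^\infty$-small as desired.

Finally, $\mathcal V$ has the cardinality of the continuum, while its subspace of finitely supported sequences is countable. Choose a complement of this subspace that contains the constant sequences. It is isomorphic to $\mathbb R$ as a $\mathbb Q$-vector space, with $(1,1,\dots)$ corresponding to $1$. This gives the extension. ∎

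The rest of the paper proves Proposition 3. Fix $q\ge2$.

## 3. A saddle with slow walls

Write $z\in\mathbb R^2$ as $z=\sqrt{2s}(\cos\alpha,\sin\alpha)$, so that the area form is $ds\wedge d\alpha$. Choose a smooth function $b$ on $[0,\infty)$ such that:

- $b(s)=s$ near $0$, and $b(s)=0$ for $s\ge1$;
- $b(s)=\exp(-(1-s)^{-1/6})$ for $s<1$ near $1$;
- on $(0,1)$, $b$ is positive and has a single critical point.

Put
$$J(z)=b(s)\sin2\alpha .$$
This function is smooth, is supported in $\{|z|^2\le2\}$, and equals $z_1z_2$ near $0$.

For large $u_0$, the set $\{0<|J|<e^{-u_0}\}$ consists of four annuli, one in each quadrant, foliated by regular level circles. On such an annulus $\mathbb A$ write $J=\varsigma e^{-u}$, with $\varsigma=\pm1$ and $u>u_0$. Let $\mathcal A(u)$ be the area of $\mathbb A\cap\{|J|<e^{-u}\}$, and put
$$m=-\mathcal A',\qquad y=\varsigma\mathcal A(u).$$
Then $y$ is a function of $J$, with $dy/dJ=m(u)e^u$. Complete it to action-angle coordinates $(y,\xi)$, with $\xi\in\mathbb T$ and area form $dy\wedge d\xi$. Normalise so that $\xi=0$ on the outer part of the bisector of the quadrant. We call $\{|\xi|\le\frac18\}$ the *wall*.

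**Lemma 4.** *If $u_0\ge 1$ is large enough, then:*

*(i) $m(u)\asymp u^{-7}$, $|m'|\le m$, and every derivative of $\mathcal A$ is bounded;*

*(ii) on the wall, $|z|\ge1$, and every $z$-derivative of $u$ and of $\xi$ is bounded by a polynomial in $u$.*

*Proof.* By symmetry it suffices to treat the first quadrant. Put $\ell(\alpha)=-\log\sin2\alpha$, and let $\Lambda(v)$ be the length of $\{s\in(0,1):b(s)<e^{-v}\}$. Then $0\le\Lambda\le1$, and $\Lambda(v)=v^{-6}+e^{-v}$ for large $v$. We have
$$\mathcal A(u)=\int_0^{\pi/2}\Lambda(u-\ell(\alpha))\,d\alpha=\int_0^\infty\Lambda(u-\ell)\,\frac{d\ell}{\sqrt{e^{2\ell}-1}}.$$
Write $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ is smooth and supported in $[1,\infty)$, and $\Lambda_2$ is bounded and vanishes for large $v$. Differentiating the kernel shows that the contribution of $\Lambda_2$ is $O(e^{-u})$, with all derivatives. Differentiating $\Lambda_1$ and using dominated convergence gives
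$$\mathcal A^{(k)}(u)=\big(\tfrac\pi2+o(1)\big)\,(u^{-6})^{(k)}\qquad(k\ge0).$$
This proves (i).

Over $|\alpha-\frac\pi4|\le\frac\pi8$, the outer branch of a level circle is $s=1-(u-\ell(\alpha))^{-6}$. On this branch,
$$u=\ell(\alpha)+(1-s)^{-1/6},\qquad \xi=\pm\frac1{m(u)}\int_{\pi/4}^\alpha6(u-\ell(\alpha'))^{-7}d\alpha'.$$
At its two ends, $|\xi|\to\frac14$ as $u\to\infty$. So these branches contain the wall when $u_0$ is large, and the two formulas give (ii). ∎

Put $u_*=u_0+3$ and $J_*=e^{-u_*}$.

## 4. An action of $\mathbb Q$ on the cylinder

Let $A=\mathbb T\times\mathbb R$, with coordinates $(\theta,r)$ and form $dr\wedge d\theta$. The flow of $r$ is $S_t(\theta,r)=(\theta+t,r)$. Fix a smooth even function $\nu:\mathbb T\to[0,1]$ with $\nu=0$ on $[-\frac18,\frac18]$ and $\nu=1$ on $[\frac38,\frac58]$.

**Lemma 5.** *For every integer $l\ge1$ and every $\delta>0$, there is $g\in\mathrm{Ham}(\mathbb T\times(-\delta,\delta))$ that pulls back $\nu(\theta)$ to $\nu(l\theta)$ near $\{r=0\}$.*

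*Proof.* Choose $-\frac\delta4<c_0<\dots<c_{2l-1}<\frac\delta4$. For $0\le i<2l$, consider the arc $[\frac i{2l},\frac{i+1}{2l}]$ with the $\frac1{16l}$-neighbourhoods of its endpoints removed. For $\theta$ in this arc and small $r$, put
$$e(\theta,r)=\begin{cases}(l\theta,\;c_i+r/l)& i\text{ even or }i=2l-1,\\ (-l\theta,\;c_i-r/l)&\text{otherwise.}\end{cases}$$
These maps are symplectic. Since $\nu$ is even, they pull back $\nu(\theta)$ to $\nu(l\theta)$.

The images of the arcs are horizontal segments. They run back and forth $2l-1$ times over $0<\theta<\frac12$, and then once forwards over $\frac12<\theta<1$. Join consecutive segments by disjoint arcs in the strips $|\theta|<\frac18$ and $|\theta-\frac12|<\frac18$. This gives an embedded curve that is isotopic to the zero section within $|r|<\frac\delta4$.

Extend $e$ to an orientation-preserving embedding of a neighbourhood of the zero section along this curve. Reparametrise $r$ to make the Jacobian equal to $1$; this changes nothing over the original arcs. The pull-back identity also holds near the joining arcs, because both sides are equal constants there. Finally, translate vertically by less than $\frac\delta4$ so that $\oint r\,d\theta=0$ along the curve.

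Connect $e$ to the inclusion through germs of embeddings, and apply the same two normalisations along the path. The curves can be kept in $|r|<\delta$. The vector field generating the resulting path is Hamiltonian, because $\oint r\,d\theta$ stays constant. Cutting off its Hamiltonian gives $g$. ∎

Put $\mu_0(\theta,r)=\nu(q\theta)\chi(r)$, $q_k=q\,k!$, $r_1=\frac12$ and $\Gamma_0=\mathrm{id}$. Suppose inductively that
$$\mu_0\circ\Gamma_{k-1}=\nu(q_k\theta)\quad\text{on }\{|r|\le r_k\}.\tag{1}$$
Apply Lemma 5 with $l=k+1$ on $A/S_{1/q_k}$, using the coordinates $(q_k\theta,r/q_k)$, and lift the result. We get a map $g_k$ generated by an $S_{1/q_k}$-invariant Hamiltonian supported in $|r|<r_k$. Then $\Gamma_k=\Gamma_{k-1}g_k$ satisfies (1) at the next stage, for some $0<r_{k+1}\le r_k/2$.

Define the non-empty compact set
$$B=\bigcap_k\Gamma_{k-1}(\{|r|\le r_k\})\subset\{|r|<\tfrac12\}.$$
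On $\{r\neq0\}$ the maps $\Gamma_k$ stabilise locally, and their limit is a symplectomorphism onto $A\setminus B$. Its inverse defines action-angle coordinates $(\vartheta,I)$ on $A\setminus B$. They equal $(\theta,r)$ where $|r|\ge\frac12$. Set $I=0$ on $B$. Then $I$ is continuous, and the sets $\{|I|\le c\}$ are smooth compact annuli that shrink to $B$.

For $t\in\mathbb Q$, the map $\rho(t)=\Gamma_kS_t\Gamma_k^{-1}$ does not depend on $k$ once $k$ is large. The construction and (1) give two properties.

- **(B1)** The map $\rho:\mathbb Q\to\mathrm{Symp}(A)$ is a homomorphism with $\rho(1/q)=S_{1/q}$. Off $B$, $\rho(t)$ is the rotation $(\vartheta,I)\mapsto(\vartheta+t,I)$.
- **(B2)** For each $t$, we have $\mu_0\circ\rho(t)=\mu_0$ on a neighbourhood of $B$ that depends on $t$. For $t=1/q$ this holds everywhere.

The coordinates $(\vartheta,I)$ degenerate at $B$ at an uncontrolled rate. We compensate with a sufficiently flat function of $I$.

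**Lemma 6.** *There is a smooth even function $V\ge u_*$ on $\mathbb R\setminus\{0\}$, tending to $\infty$ at $0$, such that*
$$-V'(|I|)>|\partial_I\mu_0|\ \text{ on }A\setminus B,\qquad |D^k(V\circ I)|\le C_kV^{k+1}\ \text{ on }\{0<|I|\le1\}.$$
*Here $D^k$ denotes derivatives of order $k$ in $(\theta,r)$.*

*Proof.* Choose a smooth even $V_1\ge u_*$ that satisfies the first inequality. This is possible because $\mu_0=0$ for $|I|\ge1$.

For $j\ge1$, let $v_j$ be smooth, even and non-decreasing in $|I|$, vanishing exactly on $|I|\le\frac1{j+1}$ and equal to $1$ on $|I|\ge\frac1j$. Each $v_j\circ I$ is smooth on $A$. Put $v=\sum c_jv_j$ with $c_j>0$. On $\frac1{j+1}\le|I|\le\frac1j$, only the terms of index at least $j$ are non-zero. Hence, if the $c_j$ decrease fast enough, $v\circ I$ is smooth on $A$, and $v\,D^k(V_1\circ I)$ is bounded on $\{0<|I|\le1\}$ for every $k$. Take $V=V_1+1/v$. ∎

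Define $F=e^{-V(I)}$ off $B$ and $F=0$ on $B$. Then
$$|D^kF|\le C_k'\,e^{-V}V^{2k}\quad\text{on }\{0<|I|\le1\}.\tag{2}$$
So $F$ is smooth and flat along $B$. It is $\rho$-invariant, satisfies $F\le J_*$, and has no critical points off $B$.

## 5. A singular Hamiltonian with global symmetries

Let $\mathcal X=A\times\mathbb R^{2n-4}$, with points $x=(a,w)$. Let $P=\mathcal X\times\mathbb R^2$, with points $(x,z)$. We let $\rho$ and $S$ act on the factor $A$. Put
$$N=F+|J|,\qquad\mathcal Z=\{N=0\},\qquad\mathcal K=\{|r|\le1,\ |w|\le1,\ |z|^2\le2\}.$$
For $\varepsilon\in[0,\varepsilon_0]$, define $\mu=\varepsilon\mu_0(a)\chi(|w|^2)$ and
$$H_0=F+J+\mu J\,\chi(J/F),\qquad H_1=F+J+\mu J\,\chi(J/J_*).$$
Here $\chi(J/F)=0$ when $F=0\ne J$. The function $H_1$ is smooth on $P$, and $H_0$ is smooth on $P\setminus\mathcal Z$. Since $F\le J_*$, they agree where $|J|\le F/2$ and where $|J|\ge J_*$.

The number $\varepsilon_0\in(0,\frac14]$ will be decreased finitely many times. All constants below are independent of $\varepsilon$.

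**Lemma 7.** *There is a homomorphism $\rho_0:\mathbb Q\to\mathrm{Symp}(P)$ that preserves $\mathcal Z$, $H_0$ and $|w|$, with $\rho_0(1/q)=S_{1/q}$. For each $t$ there is $c_t>0$ such that $\rho_0(t)=\rho(t)$ on $\{F<c_t\}$ and outside $\mathcal K$. Each $\rho_0(t)$ depends smoothly on $\varepsilon$ and equals $\rho(t)$ when $\varepsilon=0$.*

*Proof.* Regard $H_0$ as a function on $A\setminus B$ with parameters $p=(J,|w|^2)$. We have $|J\chi(J/F)|\le F$, so Lemma 6 gives
$$\partial_IH_0=\partial_IF\,\big(1-\mu\,(J/F)^2\chi'(J/F)\big)+J\chi(J/F)\,\partial_I\mu=(1+O(\varepsilon))\,\partial_IF\neq0 .$$
Also $H_0\to J$ as $I\to0$, and $H_0=F+J$ for $|I|\ge1$. Therefore, in each half-cylinder $\pm I>0$, every level set of $H_0$ is a graph over the $\vartheta$-circle.

Let $L(a,p)$ be the mean value of $I$ on the graph through $a$. Write the graphs as $I=\eta(\vartheta,L,p)$, so that
$$\partial_L\eta>0,\qquad\int_0^1\eta\,d\vartheta=L.\tag{3}$$
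Now regard $L$ as a Hamiltonian on $\{F>0\}\subset P$. Its flow preserves $J$, $|w|$ and $H_0$. It moves $a$ along its graph with $\dot\vartheta=1/\partial_L\eta$. It moves $z$ and $w$ along the flows of $J$ and $|w|^2$, at rates given by the components of $\partial_pL=-\partial_p\eta/\partial_L\eta$.

By (3), one circuit of the graph takes time $\int\partial_L\eta\,d\vartheta=1$. During this circuit, the flows of $J$ and $|w|^2$ are applied for total times $-\int\partial_p\eta\,d\vartheta=0$. So $\varphi_L^t$ is a circle action.

Suppose that $\mu_0$ is $\rho(1/k)$-invariant on $\{F<c\}$. Since $|H_0-J-F|\le\varepsilon F$, the function $F$ varies by a factor less than $2$ on each graph. Thus every graph that meets $\{F<c/2\}$ lies in $\{F<c\}$, and is $1/k$-periodic in $\vartheta$. For these graphs, the two integrals above, taken over any interval of length $1/k$, equal $1/k$ and $0$. Hence $\varphi_L^{1/k}=\rho(1/k)$ on $\{0<F<c/2\}$.

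By (B2), for every rational $t$ the map $\varphi_L^t$ therefore extends by $\rho(t)$ to a symplectomorphism $\rho_0(t)$ of $P$. For $k=q$ the argument applies to all graphs. Finally, $L=I$ outside $\mathcal K$, and $L=I$ everywhere when $\varepsilon=0$. Smooth dependence on $\varepsilon$ follows from the construction. ∎

## 6. Removing the singularity

**Proposition 8.** *There are a smooth function $H$ on $P$ and a symplectomorphism $\Theta$ of $P\setminus\mathcal Z$ such that:*

*(i) $H\circ\Theta=H_0$, and $\Theta$ preserves $|w|$; outside $\mathcal K$ we have $\Theta=\mathrm{id}$ and $H=F+J$;*

*(ii) $H=H_1$ where $|z|<1$;*

*(iii) $C^{-1}N\le N\circ\Theta\le CN$ for a constant $C$;*

*(iv) for each $t\in\mathbb Q$ there is $c'_t>0$ such that $\Theta$ commutes with $\rho(t)$ on $\{0<N<c_t'\}$; for $t=1/q$ they commute everywhere.*

*The map $\Theta$ depends smoothly on $\varepsilon$ and is the identity when $\varepsilon=0$.*

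*Proof.* We work on $\mathcal X\times\mathbb A$, for each of the four annuli $\mathbb A$ of §3. Everywhere else we put $H=H_1$ and $\Theta=\mathrm{id}$.

**Step 1: energy as a coordinate.** For $i=0,1$ we have $\partial_JH_i=1+O(\varepsilon)$. So the equation $H_i(x,J)=E$ has a unique smooth solution $J_i(x,E)$ on
$$\Omega=\{(x,E):0<\varsigma(E-F)<e^{-u_0}\}.$$
Put $Y_i=y(J_i)$.

More generally, suppose that a Hamiltonian $E$ on $\mathcal X\times\mathbb A$ is defined implicitly by $y=Y(x,E,\xi)$, with $\partial_EY>0$. The symplectic form is $\omega_{\mathcal X}+dY\wedge d\xi$. Writing $\tau$ for time, the trajectories of $E$ satisfy
$$\frac{dx}{d\xi}=-X_{Y(\cdot,E,\xi)},\qquad\frac{dE}{d\xi}=0,\qquad\frac{d\tau}{d\xi}=\partial_EY.\tag{4}$$
These are Hamilton's equations for $Y$ on $(\Omega\times\mathbb R,\,-\omega_{\mathcal X}+dE\wedge d\tau)$, with $\xi$ in the role of time.

Let $f_i^s$ be the flow of $Y_i$ on $\Omega\times\mathbb R$. It preserves $E$, $J_i$ and $|w|$, and it preserves $r$ where $|r|\ge1$. So $(x,E)$ stays in a compact subset of $\Omega$, and the flow is complete.

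**Step 2: the correction.** Choose a smooth $\beta:[0,1]\to\mathbb R$ that vanishes near $0$ and $1$ and equals $\xi-\frac12$ on $[\frac18,\frac78]$. Put $\gamma(\xi)=\xi-\frac12-\beta(\xi)$ and
$$\Pi_\xi=f_0^{\gamma(\xi)}\circ f_1^{\beta(\xi)}\circ f_0^{1/2}.$$
Then
$$\Pi_0=\mathrm{id},\qquad\Pi_1=f_0^1.\tag{5}$$
By the composition formula for Hamiltonian flows, this isotopy is generated by
$$Y=Y_0+\beta'(\xi)\,R\circ f_0^{-\gamma(\xi)},\qquad\text{where }R=Y_1-Y_0.\tag{6}$$
The function $Y$ does not depend on $\tau$. It equals $Y_0$ near $\xi=0$ and $\xi=1$, so it is smooth on $\Omega\times\mathbb T$. It equals $Y_1$ for $\xi\in[\frac18,\frac78]$.

**Step 3: estimates.** Use coordinates $(x,u)$ on $\Omega$, where $J_0=\varsigma e^{-u}$. It suffices to consider the invariant region $|r|\le1$, $|w|\le1$, since $Y=Y_0=Y_1$ elsewhere. Call a function *moderate* if it and each of its derivatives is bounded by some polynomial in $u$.

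Put $\lambda=Fe^u$ and $\tilde\chi(\lambda)=\chi(1/\lambda)$. Thus $\tilde\chi=0$ for $\lambda\le1$ and $\tilde\chi=1$ for $\lambda\ge2$. Where $0<\lambda\le6$ we have $V\ge u-2$. So (2) gives, for derivatives in $(x,u)$,
$$|D^k\lambda|=O(e^{u-V}V^{2k})=O(u^{2k})\quad\text{on }\{\lambda\le6\}.\tag{7}$$
At points where $\lambda=0$, all these derivatives vanish.

With $\kappa=\lambda+\varsigma\mu\tilde\chi(\lambda)$ we have
$$H_0=J+e^{-u}\kappa,\qquad\partial_JH_0=1+\mu(\tilde\chi-\lambda\tilde\chi').$$
By (4), the flow $f_0$ fixes $u$ and moves $x$ with velocity
$$Z=m(u)\,X_{\kappa(\cdot,u)}\big/\partial_JH_0 .$$
It preserves $\kappa$, so it changes $\lambda$ by at most $2\varepsilon$.

On the invariant set $\{\kappa<5\}$, (7) and Lemma 4 show that $Z$ is moderate, with first derivatives $O(u^{-7}u^4)=O(u^{-3})$. Apply Gronwall's inequality to the successive variational equations. Their linear part is bounded, and their inhomogeneous terms are polynomially bounded by induction. We conclude that, on this set and for bounded $s$,
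$$\text{the $x$-component of }f_0^s\text{ is moderate in }(x,u,s),\text{ and its $u$-derivative is }O(u^{-3}).\tag{8}$$

Next write $J_1=\varsigma e^{-u_1}$. The equation $H_1(x,J_1)=H_0(x,J_0)$ becomes
$$u_1-\log\big(1+\mu\chi(e^{u_*-u_1})\big)=u-\log\big(1+\mu\tilde\chi(\lambda)\big).$$
The $u_1$-derivative of the left side is $1+O(\varepsilon)$. Implicit differentiation and (7) show that $u_1$ is moderate, with
$$u_1-u=O(\varepsilon),\qquad\partial_uu_1=1+O(\varepsilon),\qquad\partial_xu_1=O(\varepsilon u^2).$$
Since $R=\varsigma(\mathcal A(u_1)-\mathcal A(u))$ and $|m'|\le m$, the function $R$ is moderate, and
$$|R|+|\partial_uR|=O(\varepsilon m),\qquad|\partial_xR|=O(\varepsilon u^2m).$$
Also $R=0$ where $\lambda\ge2$ or $u\le u_*$, because $H_0=H_1$ there.

Combining this with (6) and (8), we find that $Y-Y_0$ is moderate and that
$$Y=Y_0\quad\text{where }\lambda\ge3\text{ or }u\le u_*.\tag{9}$$
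For small $\varepsilon_0$ we also get
$$|Y-Y_0|+|\partial_u(Y-Y_0)|\le C\varepsilon\, m(u)\le\tfrac12m(u).\tag{10}$$

**Step 4: the smooth function $H$.** Recall that $\varsigma Y_0=\mathcal A(u)$. By (9) and (10), the function $u\mapsto\varsigma Y$ has derivative at most $-m/2$, equals $\mathcal A$ near $u_0$, and tends to $0$ at infinity. So for each $(x,\xi)$ the equation
$$\mathcal A(\bar u)=\varsigma Y(x,u,\xi)$$
defines a diffeomorphism $u\mapsto\bar u$ of $(u_0,\infty)$, and $\partial_EY>0$.

For $u\ge u_*$, the bound $|m'|\le m$ gives $|\mathcal A(u\pm1)-\mathcal A(u)|\ge(1-e^{-1})m(u)$. With (9) and (10), this yields
$$|\bar u-u|\le1,\qquad\partial_u\bar u\ge\tfrac1{2e}.\tag{11}$$
Since $1/m$ is moderate, implicit differentiation shows that $\bar u(x,u,\xi)$ and its inverse $u(x,\bar u,\xi)$ are moderate.

Define $H$ on $\mathcal X\times\mathbb A$ by $y=Y(x,H,\xi)$. Explicitly, at a point where $J=\varsigma e^{-\bar u}$,
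$$H=F+\varsigma e^{-u}\big(1+\mu\tilde\chi(Fe^u)\big),\qquad u=u(x,\bar u,\xi).$$
We have $H=H_1$ off the wall and where $|J|\ge J_*$. On the wall, (7) and (11) show that $H-H_1$ is $e^{-\bar u}$ times a moderate function of $(x,\bar u,\xi)$.

By Lemma 4(ii), each derivative of $H-H_1$ in the original coordinates $(x,z)$ is therefore $O(|J|\,|\log|J||^k)$ for some $k$. Flat extension across $\{J=0\}$ shows that $H$ is smooth on $P$. Property (ii) holds because the walls lie in $|z|\ge1$.

**Step 5: the conjugacy.** The functions $H$ and $H_0$ agree near the hypersurface $\{\xi=0\}$, which is a global cross-section for both flows on $\mathcal X\times\mathbb A$. By (4) and (5), the two flows have the same first-return map. They also have the same return time, because (5) includes the coordinate $\tau$. Hence
$$\Theta(\varphi_{H_0}^\tau(p))=\varphi_H^\tau(p),\qquad p\in\{\xi=0\},$$
defines a diffeomorphism of $\mathcal X\times\mathbb A$. Locally it equals $\varphi_H^{\tau_0}\varphi_{H_0}^{-\tau_0}$ for a constant $\tau_0$, so it is symplectic. It satisfies $H\circ\Theta=H_0$ and preserves $|w|$.

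The map $\Theta$ is the identity on every $H_0$-trajectory near which $H=H_0$. This covers the regions $|J|>J_*$, $|r|>1$ and $|w|>1$. It also covers the region $|J|<F/4$: a trajectory that meets $\{\lambda>4\}$ stays in $\{\lambda>3\}$, where (9) applies. Every point of $\{J=0\}\setminus\mathcal Z$ has a neighbourhood on which $|J|<F/4$. So the extension of $\Theta$ by the identity is a symplectomorphism of $P\setminus\mathcal Z$. This proves (i).

**Step 6: behaviour near $\mathcal Z$.** Put $\tilde N=F+|E-F|$ on $\Omega$. The ratio $(E-F)/J_i$ lies in $[1,1+\varepsilon]$, and $f_i$ preserves $E$ and $J_i$. So along any trajectory of $f_i$, the function $F$ changes by at most $\varepsilon|J_i|$. It follows that $\tilde N$ changes by a factor at most $2$. Consequently each $\Pi_\xi$ changes $\tilde N$ by a factor at most $8$.

By (11), $N$ is uniformly comparable to $\tilde N$ on the energy levels of both $H$ and $H_0$. Thus, for either flow, $N$ changes by a bounded factor between consecutive crossings of the section. This proves (iii).

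For (iv), use (B2) to choose $c$ such that $\mu$ is $\rho(t)$-invariant on $\{F<c\}$. Then $Y_0$ and $Y_1$ are invariant there. If $\tilde N$ is small enough at a point, all the trajectories of $f_0$ and $f_1$ used to define $\Pi_\xi$ and $Y\circ\Pi_\xi$ at that point stay in $\{F<c\}$.

So let $p$ be a point of the section with $N(p)$ small. For both $H$ and $H_0$, the map $\rho(t)$ sends the trajectory of $p$, up to its first return, to the trajectory of $\rho(t)p$, with the same time parameter. This proves (iv). For $t=1/q$ no smallness is needed.

All these constructions are smooth in $\varepsilon$ off $\mathcal Z$, and $R=0$ when $\varepsilon=0$. ∎

## 7. Proof of Proposition 3(a) and (b)

By Lemma 7 and Proposition 8(iii) and (iv), the map $\Theta\rho_0(t)\Theta^{-1}$ equals $\rho(t)$ wherever $N$ is positive and small enough, uniformly in $\varepsilon$. It therefore extends smoothly across $\mathcal Z$. We obtain a homomorphism
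$$\rho_1:\mathbb Q\to\mathrm{Symp}(P)$$
that preserves $H$ and $|w|$, equals $\rho$ outside $\mathcal K$, and satisfies $\rho_1(1/q)=S_{1/q}$. It depends smoothly on $\varepsilon$ and equals $\rho$ when $\varepsilon=0$.

It remains to cut off. Write $\zeta=(w,z)$ and $P_c=\{|r|\le c,\ |\zeta|\le c\}$, so that $\mathcal K\subset\operatorname{int}P_2$. A bounded cylinder embeds symplectically in the plane. After multiplying $\omega$ by a large constant, which does not affect Proposition 3, we may therefore regard $P_6$ as a subset of $\mathbb D$. Let $\chi_c$ be the product of a cutoff in $r$ and a cutoff in $|\zeta|$, equal to $1$ on $P_c$ and supported in $\operatorname{int}P_{c+1}$.

Put $G=\chi_4\,r$. This function does not depend on $q$, and $\varphi_G^t=S_t$ on $P_4$. Multiply the Hamiltonian generating $g_k$ by $\chi_3$. Its time-one map $\hat g_k$ commutes with $\varphi_G^{1/q_k}$ and equals $g_k\times\mathrm{id}$ on $P_3$. Hence
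$$\hat\rho(t)=(\hat g_1\cdots\hat g_k)\,\varphi_G^t\,(\hat g_1\cdots\hat g_k)^{-1}\qquad(k\text{ large})$$
defines a homomorphism $\mathbb Q\to\mathrm{Ham}(\mathbb D)$. It equals $\rho$ on $P_3$, and $\hat\rho(1/q)=\varphi_G^{1/q}$.

Define $\sigma(t)=\rho_1(t)$ on $P_3$ and $\sigma(t)=\hat\rho(t)$ elsewhere. Both actions preserve $P_3$, and they agree on $P_3\setminus\mathcal K$. So $\sigma$ is an action by smooth symplectomorphisms, and it satisfies (b). Varying $\varepsilon$ gives a compactly supported symplectic isotopy from $\hat\rho(t)$ to $\sigma(t)$. Since $H^1_c(\mathbb D)=0$, we have $\sigma(t)\in\mathrm{Ham}(\mathbb D)$.

Now fix $\varepsilon=\varepsilon_0$ and put
$$K=\chi_2\cdot\big(H+\tfrac12|w|^2\big).$$
On the invariant set $\mathcal K$ we have $\chi_2=1$. On $P_3\setminus\mathcal K$ we have $\sigma=\rho$, which preserves $\chi_2$. This proves (a).

By Proposition 8(ii), near $B\times\{\zeta=0\}$ we have
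$$K=F(a)+\big(1+\varepsilon\nu(q\theta)\big)z_1z_2+\tfrac12|w|^2.\tag{12}$$

## 8. Proof of Proposition 3(c)

Let $\phi$ be as in (c), and put $T=q\tau$. On the invariant set $P_3$ we have
$$\phi=S_{j/q}\,\varphi_K^\tau,\qquad\phi^q=\varphi_K^T.$$
By (12), $\phi^q$ restricts to $\varphi_F^T$ on $A\times\{0\}$ near $B$. Each point $(a,0)$ with $a\in B$ is fixed by $\phi^q$. The derivative of $\phi^q$ at such a point is block diagonal:

- it is the identity in $a$, because $F$ is flat on $B$;
- it is the rotation by the angle $T$ in $w$;
- it has eigenvalues $e^{\pm T(1+\varepsilon\nu(q\theta))}$ in $z$.

Since $T$ is a non-zero rational, $T\notin2\pi\mathbb Z$. So $1$ is not an eigenvalue in the $\zeta$-directions. On $B\times\{0\}$ we have
$$\operatorname{tr}D\phi^q=2+(2n-4)\cos T+2\cosh\big(T(1+\varepsilon\nu(q\theta))\big).\tag{13}$$

**Lemma 9.** *There is a compact neighbourhood $W$ of $B\times\{0\}$ such that $\mathrm{Fix}(\phi^q)\cap W=B\times\{0\}$, and every symplectomorphism $f$ sufficiently $C^1$-close to $\phi^q$ has a fixed point in $W$.*

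*Proof.* Near $B\times\{0\}$, write $\Delta_f=f-\mathrm{id}=(\Delta_f^A,\Delta_f^\zeta)$ in the flat coordinates of $P$, taking the $\theta$-component to be small. Define the one-form
$$\alpha_f(v)=\omega\big(\Delta_f,\ v+\tfrac12D\Delta_f\,v\big).$$

First take $f=\phi^q$ and restrict to $A\times\{0\}$. As $a\to B$, the whole $F$-orbit of $a$ approaches $B$, where $DX_F=0$. Hence $D\varphi_F^s(a)=\mathrm{Id}+o(1)$ for $|s|\le|T|$. Since $X_F(\varphi_F^sa)=D\varphi_F^s\,X_F(a)$, we get $\Delta_f=TX_F+o(|X_F|)$ and $D_a\Delta_f=o(1)$. Therefore
$$\alpha_{\phi^q}(\nabla F)=-(T+o(1))\,|\nabla F|^2.$$
Choose $A_0=\{|I|\le c\}$ with $c$ so small that, for $f=\phi^q$, the following hold on $A_0\times\{0\}$:

- $T\alpha_f(\nabla F)<0$ off $B$;
- $\|D_a\Delta_f^A\|<1$;
- $D_\zeta\Delta_f^\zeta$ is invertible.

Then choose $W=A_0\times\{|\zeta|\le\delta\}$ with $\delta$ so small that $\Delta^\zeta_{\phi^q}$ vanishes in $W$ only where $\zeta=0$. It follows that $\mathrm{Fix}(\phi^q)\cap W=B\times\{0\}$.

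Now let $f$ be a nearby symplectomorphism. We claim that $\alpha_f$ is exact on $W$. Take a closed ball $\mathbb D'\subset\mathbb D$ containing $P_6$, and a primitive $\Xi$ of $\omega$ on $\mathbb D$. Since $\phi^q$ preserves $\mathbb D'$, we may assume that $f(\mathbb D')\subset\mathbb D$. The integral of $\alpha_f$ over a loop is the symplectic area of the cylinder of straight segments joining the loop to its image. By Stokes' theorem, this is the integral of $f^*\Xi-\Xi$ over the loop. That form is closed on the ball $\mathbb D'$, so the integral vanishes. This proves the claim.

By the implicit function theorem, $\{\Delta_f^\zeta=0\}\cap W$ is the graph of a $C^1$-small function on $A_0$. Write the pull-back of $\alpha_f$ to $A_0$ along this graph as $dh$. By $C^1$-closeness, $T\,dh(\nabla F)<0$ on $\partial A_0$, where $\nabla F$ points outwards. So $Th$ attains its maximum at an interior point.

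At the corresponding point of the graph, every tangent vector $v=(v^A,v^\zeta)$ of the graph satisfies
$$0=\alpha_f(v)=\omega_A\big(\Delta_f^A,\ v^A+\tfrac12D\Delta_f^A\,v\big).$$
The map $v^A\mapsto D\Delta_f^A\,v$ has norm less than $2$, so the second argument ranges over all of $\mathbb R^2$. Hence $\Delta_f^A=0$, and the point is fixed by $f$. ∎

Suppose, for a contradiction, that $\psi_i\to\phi$ in $\mathrm{Symp}(M)$ and that each $\psi_i$ is the time-one map of a flow $\psi_i^s$. Put $f_i=\psi_i^q$, so that $f_i\to\phi^q$. For large $i$, the map $f_i$ has no fixed point on $\partial W$. By Lemma 9 it has a fixed point $p_i\in W$.

The connected set
$$C_i=\{\psi_i^s(p_i):0\le s\le1\}$$
consists of fixed points of $f_i$, so it stays in $W$. The derivatives of $f_i$ at its points are conjugate to one another by the maps $D\psi_i^s$. Thus $\operatorname{tr}Df_i$ is constant on $C_i$.

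Pass to a subsequence along which $p_i\to p$ and $C_i\to C$ in the Hausdorff metric. Then $C$ is a connected subset of $B\times\{0\}$ that contains both $p$ and $\phi(p)=S_{j/q}(p)$. By $C^1$ convergence, $\operatorname{tr}D\phi^q$ is constant on $C$. By (13), $\nu(q\theta)$ is constant on $C$.

On the other hand, $\theta(C)$ is a connected subset of $\mathbb T$ that contains two distinct points differing by $j/q$. It therefore contains an arc of length $1/q$. On such an arc, $\nu(q\theta)$ takes both values $0$ and $1$. This contradiction proves (c), and completes the proofs of Proposition 3 and Theorem 1. ∎
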